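\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Quartic models and bounded geometry]
{Realization of Hilbert manifolds by quartic hypersurfaces and by
metrics of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every separable infinite-dimensional Hilbert manifold
is diffeomorphic to the zero set of a single polynomial {\em of
degree four} on $\ell_2$. The polynomial has no critical points and
is bounded by $1$ on the unit ball; its zero set lies in that ball,
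and along the zero set its gradient has norm at least $10^{-6}$.
Degree three does not suffice. Thus the Nash--Tognoli theorem has an
infinite-dimensional counterpart in which neither the degree nor the
conditioning depends on the manifold. It follows that Greene's
theorem extends as well: every Hilbert manifold carries a complete
Riemannian metric of bounded geometry. On a connected Hilbert
manifold we can even have sectional curvature in $[-1,1]$,
injectivity radius at least $1$, and diameter less than an absolute
constant.
\end{abstract}

\maketitle

\section[Introduction]{Introduction and main results}

Two classical theorems provide finite-dimensional manifolds with good
models. According to Nash and Tognoli \cite{Nash, Tognoli}, every
closed smooth manifold is diffeomorphic to a nonsingular real
algebraic set. According to Greene \cite{Greene} (see also
\cite{MN}), every smooth manifold has a complete Riemannian metric of
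{\em bounded geometry}: the injectivity radius is positive, and the
curvature tensor and each of its covariant derivatives are bounded.
In a fixed dimension, quantitative control of such a model restricts
the topology. The degree of the equations bounds the Betti numbers
\cite{Milnor}, and by Cheeger's theorem \cite{Cheeger} bounds on the
curvature, the injectivity radius and the diameter leave only
finitely many homotopy types.

We are concerned with the same two problems for {\em Hilbert
manifolds}, by which we mean nonempty separable metrizable $C^\infty$
manifolds, without boundary, modelled on the real Hilbert space
$X=\ell_2$. Is every Hilbert manifold a nonsingular algebraic set?
Does every Hilbert manifold have a metric of bounded geometry?

Hilbert manifolds are classified by their homotopy types
\cite{BK, Moulis, EE}, and every countable complex occurs. If $M$ has
the homotopy type of a closed manifold $N$, then $M$ is diffeomorphic
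to $N\times X$ and the classical theorems can be applied to $N$, with
bounds that depend on $N$. This gives nothing when $M$ has the
homotopy type of, say, a wedge of spheres of all dimensions. We do
not know of a place where the two questions are stated as
conjectures, and as far as we know neither has been answered. The
nearest results are the following.

On the algebraic side, Douady observed that every compact metric
space is homeomorphic to the zero set of a polynomial map between
Banach spaces (see \cite{Pestov}). Dancer asked what can be said
about the topology of analytic subsets of Hilbert spaces, and Pestov
\cite{Pestov} showed that every separable complete metric space is
homeomorphic to the zero set of an entire function on $X$. These are
statements up to homeomorphism, and they do not assert that the
equations are nonsingular. Nonsingularity cannot simply be recovered
by moving to a nearby level, since Sard's theorem already fails for
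cubic polynomials on $X$; see \cite{LRT} and the references there.

On the metric side, Biliotti and Mercuri \cite{BM} extended to
Hilbert manifolds the theorem of Nomizu and Ozeki that every metric
is conformal to a complete one; see also \cite{Maier}. This does not
control the curvature or the injectivity radius. Such control is
needed as a hypothesis in infinite-dimensional analysis: for
instance, the $C^*$-algebra that Yu and Takata attach to a Hilbert
manifold requires a lower bound on the injectivity radius (see
\cite{Takata}). In finite dimensions, Gromov \cite{Gromov} found a
dimension-free phenomenon related to ours: every closed manifold
immerses in a unit ball of large dimension with normal curvature less
than $\sqrt3$.

In this paper we answer both questions affirmatively, with bounds
that are the same for all Hilbert manifolds. One equation of degree
four is always enough, and it can be taken to be well conditioned.
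Moreover, the bounds of Cheeger's theorem, for a suitable fixed value
of the diameter, place no restriction at all on a connected Hilbert
manifold.

All polynomials are understood to be continuous, and $Z(P)$ denotes
the zero set of $P$. A constant is called {\em absolute} if it does
not depend on the manifold. Our main theorem reads as follows.

\begin{thm}\label{main}
For every Hilbert manifold $M$ there is a polynomial
$P:X\longrightarrow\R$ of degree four such that:
\begin{itemize}
\item[(a)] $P'(x)\neq0$ for every $x\in X$;
\item[(b)] $|P|\leq1$ on the unit ball, and $Z(P)$ is contained in
that ball;
\item[(c)] $\|P'(x)\|\geq10^{-6}$ for every $x\in Z(P)$;
\item[(d)] $Z(P)$ is $C^\infty$ diffeomorphic to $M$.
\end{itemize}
\end{thm}

The proof is given in Section 2. We first check that the degree
cannot be lowered, even if (b) and (c) are dropped and (a) is
required only on $Z(P)$.

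\begin{prop}\label{cubics}
Let $P$ be a polynomial of degree at most three on $X$ with
$P'\neq0$ on $Z(P)$. Then $Z(P)$ has at most nine components. If
$Z(P)$ is bounded and nonempty, it is contractible.
\end{prop}
\begin{proof}
The set $Z(P)$ is a closed two-sided hypersurface in a simply
connected manifold. Hence the graph whose vertices are the components
of $X\setminus Z(P)$, and whose edges are the components of $Z(P)$,
is a tree. It is therefore enough to show that $\{P>0\}$, and by
symmetry $\{P<0\}$, has at most five components. Any six points lie
in a finite-dimensional subspace, so we may work with a polynomial
$p$ on $\R^n$, $n\geq3$. If $\deg p\leq2$, the affine normal forms of
quadratic polynomials show that $\{p>0\}$ has at most two components.
So let $p$ have a nonzero cubic part $C$.

We claim that $\{C>0\}$ has at most four components. If $C=LQ$ with
$L$ real and linear, this set is the union of the open cones over
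$\{L=1,\,Q>0\}$ and $\{L=-1,\,Q<0\}$, and the quadratic case applies.
Otherwise $C$ is irreducible over $\mathbb{C}$. Suppose that three
points lie in different components of $\{C>0\}$. By Bertini's theorem
we can move them slightly so that they span a three-dimensional
subspace on which $C$ is irreducible over $\mathbb{C}$. But the
complement of an irreducible real cubic curve in the projective plane
has at most two components, a contradiction. The claim follows.

If $C(v)>0$, then $p(x+tv)>0$ for large $t$. The component of
$\{p>0\}$ that contains these points does not depend on $x$ and is
locally constant in $v$, so at most four components arise in this
way. If there were two others, some line with $C>0$ on its direction
would meet both. On that line $p$ would be a cubic with three maximal
intervals of positivity, which is impossible.

Finally, let $Z(P)$ be bounded and nonempty. Outside a ball $P$ has
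constant sign, say positive. Then $P$ has degree two and is convex,
so $Z(P)$ is the boundary of a bounded convex body. It is thus
homeomorphic to the unit sphere of $X$, which is contractible.
\end{proof}

Conditions (b) and (c) are what makes Theorem \ref{main} useful in
Riemannian geometry, because of the next standard observation. We say
that the injectivity radius is at least $r$ if each exponential map
sends the open ball of radius $r$ diffeomorphically onto an open set.

\begin{lem}\label{geometry}
Let $F:X\longrightarrow\R$ be $C^\infty$ and let $Z=F^{-1}(0)$.
Suppose that $\|F'\|\geq c>0$ and $\|F^{(k)}\|\leq A_k$ on $Z$, for
all $k\geq1$. Then the induced metric on $Z$ is complete and has
bounded geometry, with bounds depending only on $c$ and $(A_k)$.
\end{lem}
\begin{proof}
The metric is complete because $Z$ is a closed submanifold. All
derivatives of the unit normal $\nabla F/\|\nabla F\|$ are bounded on
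$Z$. Hence so are all covariant derivatives of the second fundamental
form and, by the Gauss equation, those of the curvature tensor.
Geodesics are the solutions, tangent to $Z$, of
    $$
    \sigma''=-F''(\sigma)(\sigma',\sigma')\,
    \nabla F(\sigma)/\|\nabla F(\sigma)\|^2 .
    $$
Gronwall's inequality, applied to the first two variational
equations, bounds the second derivative of
$\exp_p:T_pZ\longrightarrow X$ on the unit ball by some
$C=C(c,(A_k))\geq1$. On the ball of radius $1/(2C)$ the derivative of
$\exp_p$ is then within $1/2$ of the inclusion $T_pZ\subset X$. So
$\exp_p$ is injective there, and each of its derivatives extends to
an automorphism of $X$. The range of such a derivative is a closed
hyperplane, hence the whole tangent space of $Z$. Thus the
injectivity radius is at least $1/(2C)$.
\end{proof}

\begin{cor}\label{greene}
Every Hilbert manifold carries a complete Riemannian metric of
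bounded geometry. The metric can be induced by a closed embedding as
a quartic hypersurface in the unit ball of $X$, and all the bounds
are absolute.
\end{cor}
\begin{proof}
Take $P$ from Theorem \ref{main}. By polarization, (b) gives absolute
bounds for the derivatives of $P$ on the unit ball. In view of (c),
Lemma \ref{geometry} applies.
\end{proof}

A bounded hypersurface may still have infinite intrinsic diameter. By
adding shortcuts, and giving up the algebraic equation, we obtain our
second theorem, which is proved at the end of the paper.

\begin{thm}\label{diameter}
There are absolute constants $D,C_1,C_2,\dots$ with the following
property. Every connected Hilbert manifold has a complete Riemannian
metric whose sectional curvature, injectivity radius, diameter and
curvature tensor $R$ satisfy
    $$
    |\mathrm{sec}|\leq1,\qquad \mathrm{inj}\geq1,\qquad
    \mathrm{diam}\leq D,\qquad \|\nabla^kR\|\leq C_k\quad(k\geq1).
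    $$
\end{thm}

\section[Proofs]{Proof of the main results}

The proof of Theorem \ref{main} has three stages. First we encode the
homotopy type of $M$ in a set of sequences that is stretched so much
that Gaussian noise cannot tell it, near any point, from a
half-space. The Gaussian average $\varphi$ of the sign function of
this set then has a large gradient near its zero level, however
complicated $M$ may be.

Next we make $\varphi$ polynomial. If a point $x$ is represented by
the square root of the density of the Gaussian measure centered at
$x$, then every Gaussian average becomes a bounded quadratic form.
This is the description of averages as symbols of operators on
coherent states, as in Berezin \cite{Berezin}. The square roots are
cut out by quadratic equations, and these equations are well
conditioned. Subtracting their squared norm from a small multiple of
the quadratic form, we get a quartic $G$ such that $\{G\geq0\}$ has
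the homotopy type of $M$.

Finally we add infinitely many variables. Since infinite-dimensional
spheres are contractible, this turns the inequality into an equation
without changing the homotopy type. A small perturbation in the new
variables removes all critical points.

We rely on three known theorems.
\begin{itemize}
\item[(H1)] Every Hilbert manifold is diffeomorphic to an open subset
of $X$ \cite{EE}.
\item[(H2)] Homotopy equivalent Hilbert manifolds are $C^\infty$
diffeomorphic \cite{BK, Moulis, EE}.
\item[(H3)] $X$ is homeomorphic to $\R^{\N}$ with the product
topology \cite{Anderson}.
\end{itemize}

\begin{notation}
{\em Let $\N_0=\{0,1,2,\dots\}$, let $\gamma$ be the product of
standard Gaussian measures on $\R^{\N_0}$, and let
$\ell=\ell_2(\N_0)$, with norm $|\cdot|$. For $x\in\ell$ put
    $$
    e_x(\xi)=\exp\bigl(\tfrac12\langle x,\xi\rangle-\tfrac14|x|^2\bigr),
    $$
where $\langle x,\xi\rangle=\sum x_i\xi_i$ converges almost
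everywhere. The symbol $\simeq$ denotes homotopy equivalence.}
\end{notation}

The Gaussian facts that we use can be found in \cite{Janson}. The map
$x\mapsto e_x$ is $C^\infty$ from $\ell$ to $L^2(\gamma)$, the $e_x$
span a dense subspace, and
\begin{equation}\label{kernel}
    \langle e_x,e_y\rangle=\exp(-|x-y|^2/8).
\end{equation}
By the Cameron--Martin formula, the {\em Gaussian average} of a
bounded Borel function $f$ on $\R^{\N_0}$ is
\begin{equation}\label{average}
    \varphi(x):=\int f(x+\xi)\,d\gamma(\xi)=\int f e_x^2\,d\gamma,
    \qquad x\in\ell .
\end{equation}
It is $C^\infty$ on $\ell$, and
$\varphi'(x)\nu=\int f(x+\xi)\langle\nu,\xi\rangle\,d\gamma(\xi)$.

The first two stages are summarized in two propositions.

\begin{prop}\label{gaussian}
For every Hilbert manifold $M$ there is a Borel function
$f:\R^{\N_0}\longrightarrow\{-1,1\}$ whose Gaussian average $\varphi$
satisfies:
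\begin{itemize}
\item[(a)] $\|\varphi'(x)\|\geq1/3$ whenever $|\varphi(x)|\leq1/2$;
\item[(b)] $\{\varphi\geq0\}\simeq M$.
\end{itemize}
\end{prop}

\begin{prop}\label{quartic}
Let $\eps=10^{-4}$, and let $f$ and $\varphi$ be as in Proposition
\ref{gaussian}. There is a polynomial $G$ of degree four on a
separable Hilbert space $E$ such that:
\begin{itemize}
\item[(a)] $G\leq2\eps$ everywhere, $|G|\leq26$ on the ball of radius
$2$, and $\|u\|^2\leq2$ whenever $G(u)\geq-\eps/4$;
\item[(b)] $\|G'(u)\|\geq\eps/2$ whenever $|G(u)|\leq\eps/4$;
\item[(c)] $\{G\geq0\}\simeq\{\varphi\geq0\}$.
\end{itemize}
\end{prop}

We also record three elementary tools.

\begin{lem}\label{tools}
Let $F$ be a $C^\infty$ function on a Hilbert space.
\begin{itemize}
\item[(i)] If $\|F'\|\geq c>0$ on $\{a\leq F\leq b\}$, then
$\{F\geq a\}$ deformation retracts onto $\{F\geq b\}$, along paths of
length at most $(b-a)/c$ on which $F$ does not decrease.
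\item[(ii)] If $z$ ranges over an infinite-dimensional Hilbert space
and $m>0$, then $\{(x,z):F(x)=\|z\|^m\}\simeq\{F\geq0\}$.
\item[(iii)] Let $A_1\to A_2\to A_3\to A_4$ be continuous maps. If
the composites $A_1\to A_3$ and $A_2\to A_4$ are homotopy
equivalences, then so are the three maps.
\end{itemize}
\end{lem}
\begin{proof}
For (i), follow the field $\nabla F/\|\nabla F\|^2$. Its trajectories
have speed at most $1/c$ in the closed set $\{a\leq F\leq b\}$, so
they exist until they reach the level $b$. For (ii), let $(h_t)$
contract the unit sphere to a point $w_0$. The maps
$(x,z)\mapsto(x,\|z\|h_t(z/\|z\|))$, extended by the identity where
$z=0$, give a homotopy from the identity to
$(x,z)\mapsto(x,F(x)^{1/m}w_0)$. In (iii) the middle map has a left
and a right homotopy inverse, and the rest follows.
\end{proof}

Granting the two propositions for the moment, we carry out the third
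stage.

\medskip
\begin{center}
{\bf Proof of Theorem \ref{main}}
\end{center}

Take $G$ and $E$ from Propositions \ref{gaussian} and \ref{quartic}.
For $0\leq\delta\leq\delta_0:=\eps/24$ and
$(u,z)\in E\oplus L^2[0,1]$ define
\begin{align*}
    R_\delta(z)&=\|z\|^4-2\delta\int_0^1tz(t)^2\,dt
    -4\delta^2\int_0^1(1-t)z(t)\,dt,\\
    P_\delta(u,z)&=G(u)-R_\delta(z).
\end{align*}
The use of a multiplication operator without eigenvectors to rule out
critical points goes back to Shkarin \cite{Shkarin}. We have
    $$
    \nabla R_\delta(z)(t)=4(\|z\|^2-\delta t)z(t)-4\delta^2(1-t).
    $$
Suppose that $\delta>0$ and that this gradient vanishes, and put
$\mu=\|z\|^2/\delta$. Then $z(t)=\delta(1-t)/(\mu-t)$ almost
everywhere. If $0\leq\mu<1$, this function is not square integrable.
If $\mu\geq1$, then $|z|\leq\delta$, so that $\mu\leq\delta<1$. Hence
$P_\delta$ has no critical points when $\delta>0$.

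Now let $0\leq\delta\leq\delta_0$ and $(u,z)\in Z(P_\delta)$. From
    $$
    \|z\|^4-2\delta\|z\|^2-4\delta^2\|z\|\leq R_\delta(z)=G(u)\leq2\eps
    $$
we get $\|z\|<1$. Therefore
    $$
    \bigl|G(u)-\|z\|^4\bigr|\leq3\delta\leq\eps/8,\qquad
    \|\nabla R_\delta(z)\|\geq4\|z\|^3-5\delta .
    $$
In particular $G(u)\geq-\eps/8$, so $\|(u,z)\|^2<3$. If
$G(u)\leq\eps/4$, then $\|G'(u)\|\geq\eps/2$. Otherwise
$\|z\|^3\geq(\eps/8)^{3/4}\geq\eps$, and
$\|\nabla R_\delta(z)\|\geq\eps/2$. In both cases
\begin{equation}\label{regular}
    \|P_\delta'\|\geq\eps/2\quad\text{on }Z(P_\delta).
\end{equation}

Consider the differential equation
    $$
    \frac{dx}{d\delta}=-\frac{\partial P_\delta}{\partial\delta}(x)\,
    \frac{\nabla P_\delta(x)}{\|\nabla P_\delta(x)\|^2}.
    $$
The value $P_\delta(x(\delta))$ is constant along its solutions. By
\eqref{regular}, the right side is bounded on the closed bounded set
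$\{(\delta,x):0\leq\delta\leq\delta_0,\ P_\delta(x)=0\}$. Solutions
starting in this set therefore exist on all of $[0,\delta_0]$, and
they define a diffeomorphism of $Z(P_0)$ onto $Z(P_{\delta_0})$. By
Lemma \ref{tools}(ii),
    $$
    Z(P_0)=\{G(u)=\|z\|^4\}\simeq\{G\geq0\}\simeq M .
    $$
Since $Z(P_{\delta_0})$ is a Hilbert manifold, (H2) shows that it is
diffeomorphic to $M$.

Identify $E\oplus L^2[0,1]$ isometrically with $X$. On the ball of
radius $2$ we have $|P_{\delta_0}|\leq26+17<50$. So
$P(x)=P_{\delta_0}(2x)/50$ satisfies (a), (b) and (d), and
\eqref{regular} gives $\|P'\|\geq\eps/50>10^{-6}$ on $Z(P)$. \qed

\medskip
\begin{center}
{\bf Proof of Proposition \ref{gaussian}}
\end{center}

By (H1) and (H3), $M$ is homeomorphic to a set $O\subset\R^{\N}$ that
is open in the product topology. Let $O'=O\cap\ell_2(\N)$, with the
norm topology. Cover $O$ by basic open boxes contained in $O$, and
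cover $O'$ by their traces. All finite intersections are convex, and
the two covers have the same nerve because $\ell_2(\N)$ is dense in
$\R^{\N}$. A paracompact space has the homotopy type of the nerve of
any open cover whose nonempty finite intersections are contractible
\cite[Corollary 4G.3]{Hatcher}. Hence $O'\simeq O\simeq M$.

Choose countably many functions of the form
$y\mapsto b(y_1,\dots,y_m)$, with $0\leq b\in C_c^\infty(\R^m)$ and
$m$ depending on the function, whose sets of positivity have union
$O$. List them as $b_1,b_2,\dots$, repeating each one infinitely
often and inserting zero functions, in such a way that $b_j$ depends
only on $y_1,\dots,y_j$. Then
\begin{equation}\label{sum}
    \sum_jb_j=\infty\ \text{ on }O,\qquad
    \sum_jb_j=0\ \text{ outside }O .
\end{equation}
Fix a nondecreasing $C^\infty$ function $\beta$ with $\beta=0$ on
$(-\infty,1]$ and $\beta=1$ on $[2,\infty)$. Write $x=(x_0,x')$, and
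on the half-space $x_0>0$ of $\R^{j+1}$ define
    $$
    k_j(x)=\sum_{i<j}b_i(x'/x_0)+\beta(x_0)\,b_j(x'/x_0).
    $$
By the finite-dimensional Sard theorem there is $a\in(1/3,2/3)$ that
is a regular value of every $k_j$.

\begin{fact}\label{estimates}
For each $j$ there is $K_j\geq3$ such that, whenever $x_0>0$,
    $$
    \|k_j'(x)\|\leq\frac{K_j}{x_0},\qquad
    \|k_j''(x)\|\leq\frac{K_j}{x_0^2},
    $$
and $\|k_j'(x)\|\geq1/(K_jx_0)$ if $|k_j(x)-a|\leq1/K_j$.
\end{fact}
\begin{proof}
The function $k_j$ is homogeneous of degree zero in each of the
regions $x_0<1$ and $x_0>2$, and the three estimates are invariant
under dilation. So we may assume that $1/2\leq x_0\leq3$. There is
$r$ such that, near this slab, $k_j$ is constant in each variable
$x_i$, $i\geq1$, on the half-lines $x_i>r$ and $x_i<-r$. Replacing a
coordinate with $|x_i|>r+1$ by $\pm(r+1)$ thus changes neither $k_j$
nor its derivatives. This reduces the assertion to a compact box,
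where it holds because $a$ is a regular value.
\end{proof}

Set $\alpha=1/400$ and $\rho_j=(2(j+1)/\alpha)^{1/2}$. By Chebyshev's
inequality the set
    $$
    B_j=\{\xi:\xi_0^2+\dots+\xi_j^2\leq\rho_j^2\}
    $$
has $\gamma(B_j)\geq1-\alpha/2$. Choose numbers $r_j$ with
\begin{equation}\label{scales}
    r_j\geq8K_j^2\rho_j^2/\alpha,\qquad r_{j+1}\geq8r_j .
\end{equation}
Define $h$ on $\R^{\N_0}$ by $h(x)=0$ for $x_0\leq0$, and by
    $$
    h(x)=\sum_{j=1}^\infty\beta(x_0/r_j)\,b_j(x'/x_0)
    $$
for $x_0>0$. The sum is locally finite, $h=0$ when $x_0\leq r_1$, and
\begin{equation}\label{local}
    h(x)=k_j\bigl((x_0,\dots,x_j)/r_j\bigr)
    \quad\text{if }\ r_j/4\leq x_0\leq r_{j+1}.
\end{equation}
By dilation invariance, $h$ itself satisfies the estimates of Fact
\ref{estimates} in this range. Let $f=1$ on $\{h\geq a\}$ and $f=-1$
elsewhere.

\begin{fact}\label{halfspace}
For every $x\in\ell$ there are a unit vector $\nu\in\ell$ and
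$d\in[-\infty,\infty]$ such that
    $$
    \gamma\{\xi:f(x+\xi)\neq\sgn(d+\langle\nu,\xi\rangle)\}\leq\alpha .
    $$
Moreover, $d\geq0$ if and only if $h(x)\geq a$, and $d=\infty$ if
$h(x)\geq1$.
\end{fact}
\begin{proof}
If $x_0\leq r_1/2$, then $h(x+\xi)=0$ for $\xi\in B_1$, and we take
$d=-\infty$. Otherwise choose $j$ with $r_j/2<x_0\leq r_{j+1}/2$, and
let $\xi\in B_j$. Since $\rho_j\leq r_j/4$, the zeroth coordinate
stays in $[x_0/2,3x_0/2]$ along the segment from $x$ to $x+\xi$. So
\eqref{local} applies on the whole segment.

If $|h(x)-a|\geq1/K_j$, which covers the case $h(x)\geq1$, then
    $$
    |h(x+\xi)-h(x)|\leq2K_j\rho_j/x_0\leq4K_j\rho_j/r_j<1/K_j .
    $$
Thus $f(x+\xi)=f(x)$ on $B_j$, and we take $d=\pm\infty$ according to
the sign of $h(x)-a$.

In the remaining case $\|h'(x)\|\geq1/(K_jx_0)$. Put
$\nu=\nabla h(x)/\|h'(x)\|$ and $d=(h(x)-a)/\|h'(x)\|$. Taylor's
formula and \eqref{scales} give
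    $$
    \Bigl|\frac{h(x+\xi)-a}{\|h'(x)\|}-d-\langle\nu,\xi\rangle\Bigr|
    \leq K_jx_0\cdot\frac{2K_j\rho_j^2}{x_0^2}
    \leq\frac{4K_j^2\rho_j^2}{r_j}\leq\frac\alpha2 .
    $$
The two signs therefore agree on $B_j$ unless
$|d+\langle\nu,\xi\rangle|\leq\alpha/2$. As $\langle\nu,\xi\rangle$
is a standard Gaussian variable, this last event has probability at
most $\alpha/\sqrt{2\pi}<\alpha/2$.
\end{proof}

Let $m(d)=\int\sgn(d+\langle\nu,\xi\rangle)\,d\gamma$. This is an odd
increasing function of $d$, with $m(1)>0.68$ and $m(\infty)=1$. Fact
\ref{halfspace} gives
\begin{equation}\label{close}
    |\varphi(x)-m(d)|\leq2\alpha=0.005 .
\end{equation}
If $|\varphi(x)|\leq1/2$, it follows that $|d|<1$. Then the
Cauchy--Schwarz inequality yields
\begin{align*}
    \varphi'(x)\nu&\geq\int\sgn(d+\langle\nu,\xi\rangle)
    \langle\nu,\xi\rangle\,d\gamma-2\sqrt\alpha\\
    &=\sqrt{2/\pi}\,e^{-d^2/2}-0.1>1/3 .
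\end{align*}
This proves (a).

For $c>0$ let $A_c=\{x\in\ell:h(x)\geq c\}$. In the coordinates
$t=x_0$, $y=x'/x_0$, this is the set of all
$(t,y)\in(0,\infty)\times\ell_2(\N)$ with
$\sum_j\beta(t/r_j)b_j(y)\geq c$. By \eqref{sum}, the projection
$(t,y)\mapsto y$ maps $A_c$ onto $O'$, its fibers are half-lines, and
near each point of $O'$ it has a section with constant $t$. A
partition of unity gives a global continuous section, and $A_c$
deformation retracts onto its graph along the fibers. So the
projection $A_c\to O'$ is a homotopy equivalence, and therefore so is
the inclusion $A_1\subset A_a$.

By \eqref{close} and the last sentence of Fact \ref{halfspace},
    $$
    A_1\subset\{\varphi\geq1/2\}\subset A_a\subset\{\varphi\geq-1/2\}.
    $$
By (a) and Lemma \ref{tools}(i), all inclusions between the sets
$\{\varphi\geq s\}$, $|s|\leq1/2$, are homotopy equivalences. Lemma
\ref{tools}(iii) now gives
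$\{\varphi\geq0\}\simeq A_a\simeq O'\simeq M$, which is (b). \qed

\medskip
\begin{center}
{\bf Proof of Proposition \ref{quartic}}
\end{center}

Let $W$ be a separable infinite-dimensional real Hilbert space with
unit sphere $S$, and put
    $$
    E=L^2(\gamma;W),\qquad V=\{e_xw:x\in\ell,\ w\in S\}\subset E .
    $$
By \eqref{kernel}, the map $(x,w)\mapsto e_xw$ is a homeomorphism
from $\ell\times S$ onto $V$. We use vector values because the
equations below are even. With scalar values they would produce two
copies of $\ell$, whereas the factor $S$ is contractible.

For $u_1,u_2\in E$ regard $u_1\otimes u_2$ as the function
$u_1(\xi)\otimes u_2(\xi')$ in $L^2(\gamma\times\gamma;W\otimes W)$,
where $W\otimes W$ is the Hilbert tensor product. The variables
    $$
    \zeta=(\xi+\xi')/\sqrt2,\qquad\eta=(\xi-\xi')/\sqrt2
    $$
are independent, each with law $\gamma$. Let $\Pi$ be the orthogonal
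projection given by integration in $\eta$, and define a quadratic map
with values in $L^2(\gamma\times\gamma;W\otimes W)\oplus\R$ by
    $$
    \Phi(u)=\bigl((I-\Pi)(u\otimes u),\ \|u\|^2-1\bigr).
    $$
Since $e_x(\xi)e_x(\xi')=e_{\sqrt2x}(\zeta)$, the map $\Phi$ vanishes
on $V$.

The first component of $\Phi$ is known in quantum information as the
two-copy beam splitter test for coherent states. Stability estimates
for this test that do not depend on the number of modes appear in
\cite{Iyer}; see also \cite{Briet, Rad}. The version we need is real,
vector-valued and has infinitely many modes, and we prove it directly
in the next three lemmas.

For $v\in V$ and $n\in E$ we have $\Phi(v+n)=L_vn+Q(n)$, where
\begin{align*}
    L_vn&=\bigl((I-\Pi)(v\otimes n+n\otimes v),\ 2\langle v,n\rangle\bigr),\\
    Q(n)&=\bigl((I-\Pi)(n\otimes n),\ \|n\|^2\bigr).
\end{align*}
These satisfy
\begin{equation}\label{norms}
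    \|L_v\|\leq2\sqrt2,\qquad\|Q(n)\|\leq\sqrt2\,\|n\|^2,\qquad
    \|Q'(n)\|\leq2\sqrt2\,\|n\| .
\end{equation}
Let $T_v$ be the range of the differential of $(x,w)\mapsto e_xw$ at
the point corresponding to $v$, and let $N_v=T_v^\perp$. Clearly
$L_v=0$ on $T_v$.

\begin{lem}\label{gap}
The space $T_v$ is closed, and $\|L_vn\|\geq\|n\|$ for all
$n\in N_v$.
\end{lem}
\begin{proof}
The formula $(U_xu)(\xi)=e_x(\xi)u(\xi-x)$ defines an orthogonal
operator on $E$ with $U_x(e_yw)=e_{x+y}w$. The operator
$U_x\otimes U_x$ acts as $U_{\sqrt2x}$ in the variable $\zeta$ and
leaves $\eta$ alone, so it commutes with $\Pi$. We may therefore
assume that $v$ is a constant function $w\in S$.

Let $L^2(\gamma)=\bigoplus_{k\geq0}\mathcal H_k$ be the decomposition
into Hermite polynomials of degree $k$. Then
$T_v=(\mathcal H_0\otimes w^\perp)\oplus(\mathcal H_1\otimes\R w)$,
which is closed. Every $n\in N_v$ has the form $sw+p$ with $s\in\R$
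and $p=p_1w+p_2$, where
    $$
    p_1\in\bigoplus_{k\geq2}\mathcal H_k,\qquad
    p_2\in\bigoplus_{k\geq1}\mathcal H_k\otimes w^\perp .
    $$
Put $J=w\otimes p(\xi')+p(\xi)\otimes w$, so that
$L_vn=((I-\Pi)J,2s)$. Since $p$ has mean zero, $\|J\|^2=2\|p\|^2$.

Let $\Lambda$ act as multiplication by $2^{-k/2}$ on $\mathcal H_k$.
By Mehler's formula, integrating $p(\xi)$ or $p(\xi')$ in $\eta$
gives $(\Lambda p)(\zeta)$. Hence
    $$
    \|\Pi J\|^2=4\|\Lambda p_1\|^2+2\|\Lambda p_2\|^2
    \leq\|p_1\|^2+\|p_2\|^2=\|p\|^2 .
    $$
It follows that $\|L_vn\|^2\geq\|p\|^2+4s^2\geq\|n\|^2$.
\end{proof}

\begin{lem}\label{projection}
Every $u\in E$ has a nearest point $v\in V$, and $u-v\in N_v$. On the
set $\{\dist(\cdot,V)\leq1/8\}$ the nearest point $\pi(u)$ is unique,
and $\pi$ is Lipschitz.
\end{lem}
\begin{proof}
The operator $A_u:L^2(\gamma)\longrightarrow W$ given by
$A_ue=\int eu\,d\gamma$ is Hilbert--Schmidt, hence compact, and
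\begin{equation}\label{distance}
    \dist(u,V)^2=\|u\|^2+1-2\sup_{x\in\ell}\|A_ue_x\| .
\end{equation}
We may assume that $u\neq0$, so that the supremum is positive. Take a
maximizing sequence $(x_k)$. If $|x_k|\to\infty$ along a subsequence,
then \eqref{kernel} shows that $e_{x_k}\to0$ weakly along it, which
is impossible because $A_u$ is compact. So we may assume that
$x_k\to x$ weakly and $|x_k|^2\to|x|^2+\kappa$, with $\kappa\geq0$.
By \eqref{kernel} again, $e_{x_k}\to\exp(-\kappa/8)\,e_x$ weakly.
Thus the supremum is attained at $x$, and a nearest point $v$ exists.
Differentiating $\|u-e_xw\|^2$ in $(x,w)$ gives $u-v\in N_v$.

The rest is Federer's argument for sets of positive reach
\cite{Federer}. Let $v,v'\in V$ and $d=v'-v$. Then $L_vd=-Q(d)$, so
by Lemma \ref{gap} the component of $d$ in $N_v$ has norm at most
$\sqrt2\|d\|^2$. The same holds for $N_{v'}$. If $u=v+n$ and
$u'=v'+n'$, where $n\in N_v$ and $n'\in N_{v'}$ have norm at most
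$1/8$, then
    $$
    \langle u'-u,d\rangle\geq\bigl(1-\sqrt2/4\bigr)\|d\|^2
    \geq\|d\|^2/2 .
    $$
Hence $\|v'-v\|\leq2\|u'-u\|$.
\end{proof}

\begin{lem}\label{error}
If $\|\Phi(u)\|<1/8$, then $\dist(u,V)\leq2\|\Phi(u)\|$.
\end{lem}
\begin{proof}
Write $u=v+n$ with $v$ a nearest point. By \eqref{norms} and Lemma
\ref{gap}, $\|\Phi(u)\|\geq\|n\|-\sqrt2\|n\|^2$. So, for every $u$,
\begin{equation}\label{localerror}
    \dist(u,V)\leq1/4\quad\Longrightarrow\quad
    \dist(u,V)\leq2\|\Phi(u)\| .
\end{equation}
It remains to exclude distances larger than $1/4$, and we do so by a
continuity argument.

Everything proved so far holds with $\widetilde W=L^2(\gamma;W)$ in
place of $W$; denote the corresponding objects by $\widetilde E$,
$\widetilde V$ and $\widetilde\Phi$. For $0\leq t\leq\pi/2$ define
$u_t\in\widetilde E$ by
    $$
    u_t(\xi)(\tilde\xi)=u(\xi\cos t+\tilde\xi\sin t).
    $$
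Then $\|u_t\|=\|u\|$. The path $t\mapsto u_t$ is continuous: this is
clear when $u$ is a bounded continuous function of finitely many
coordinates, and such functions are dense in $E$.

Write $u\otimes u=H(\zeta,\eta)$. With $\tilde\zeta,\tilde\eta$
formed from $\tilde\xi,\tilde\xi'$ in the same way as $\zeta,\eta$,
    $$
    u_t\otimes u_t=
    H(\zeta\cos t+\tilde\zeta\sin t,\ \eta\cos t+\tilde\eta\sin t).
    $$
The projection $\Pi$ integrates this function in $\eta$. A further
integration in $\tilde\eta$ does not increase the norm, and it
produces $(\Pi H)(\zeta\cos t+\tilde\zeta\sin t)$, whose norm is
$\|\Pi H\|$. Therefore
$\|\Pi(u_t\otimes u_t)\|\geq\|\Pi(u\otimes u)\|$, and
    $$
    \|\widetilde\Phi(u_t)\|\leq\|\Phi(u)\|<1/8\quad\text{for all }t .
    $$
By \eqref{localerror}, the continuous function
$t\mapsto\dist(u_t,\widetilde V)$ never takes the value $1/4$. At
$t=\pi/2$ the function $u_t$ does not depend on $\xi$, so its
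distance to $\widetilde V$ is at most
$|\|u\|-1|\leq\|\Phi(u)\|<1/8$. Hence
$\dist(u_0,\widetilde V)<1/4$. By \eqref{distance} this distance
equals $\dist(u,V)$, and \eqref{localerror} applies.
\end{proof}

We can now define the quartic. Put
    $$
    q(u)=\int f(\xi)\,\|u(\xi)\|^2\,d\gamma(\xi),\qquad
    G(u)=\eps\,q(u)-\|\Phi(u)\|^2 .
    $$
The quadratic form $q$ has norm at most $1$, and
$q(e_xw)=\varphi(x)$ by \eqref{average}.

\medskip
\noindent{\bf First step: proof of (a).} If $\|u\|\leq2$, then
$|G(u)|\leq4\eps+16+9\leq26$. For every $u$ we have
$\|u\|^2\leq1+\|\Phi(u)\|$, and so
    $$
    G(u)\leq\eps+\eps\|\Phi(u)\|-\|\Phi(u)\|^2\leq2\eps .
    $$
If $G(u)\geq-\eps/4$, the same inequality gives
$\|\Phi(u)\|\leq2\sqrt\eps=1/50$, and hence $\|u\|^2\leq2$.

\medskip
\noindent{\bf Second step: concavity along normals.} Let
$G(u)\geq-\eps/4$. By the first step and Lemmas \ref{projection} and
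\ref{error}, we can write $u=v+n$ with $v=\pi(u)$, $n\in N_v$ and
$\|n\|\leq1/25$. For $0\leq t\leq1$ let
    $$
    \psi(t)=G(v+tn)=\eps\,q(v+tn)-\|tL_vn+t^2Q(n)\|^2 .
    $$
Using \eqref{norms} and $\|n\|\leq\|L_vn\|$, we find
\begin{align*}
    \psi''(t)&=2\eps\,q(n)-2\|L_vn\|^2-12t\langle L_vn,Q(n)\rangle
    -12t^2\|Q(n)\|^2\\
    &\leq(2\eps-2+17\|n\|)\,\|L_vn\|^2\leq-\|n\|^2 .
\end{align*}
Also $\psi(0)=\eps q(v)$ and $|\psi'(0)|\leq2\eps\|n\|$. Thus $\psi$
is concave, and
\begin{align}
    G'(u)n&\leq2\eps\|n\|-\|n\|^2,\label{normal}\\
    G(u)&\leq\eps\,q(v)+2\eps\|n\|-\|n\|^2/2
    \leq\eps\,q(v)+2\eps^2 .\label{value}
\end{align}

\medskip
\noindent{\bf Third step: proof of (b).} Let $|G(u)|\leq\eps/4$, and
keep the above notation. If $\|n\|\geq3\eps$, then \eqref{normal}
gives $\|G'(u)\|\geq\eps$.

Suppose that $\|n\|<3\eps$. By \eqref{norms},
$\|\Phi(u)\|\leq3\|n\|\leq9\eps$, so $|q(u)|\leq1/4+81\eps$. Since
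$|q(u)-q(v)|\leq2\|n\|+\|n\|^2\leq7\eps$, we obtain $|q(v)|\leq1/2$.
Write $v=e_xw$. By Proposition \ref{gaussian}(a) there is a unit
vector $\nu\in\ell$ with $\varphi'(x)\nu\geq1/3$. The vector
    $$
    \tau=\frac{d}{ds}\Big|_{s=0}e_{x+s\nu}\,w\in T_v
    $$
has norm $1/2$ by \eqref{kernel}, and
$q'(v)\tau=\varphi'(x)\nu\geq1/3$. Hence $q'(u)\tau\geq1/3-3\eps$. On
the other hand $L_v\tau=0$, so
$\|\Phi'(u)\tau\|=\|Q'(n)\tau\|\leq5\eps$. Altogether
    $$
    G'(u)\tau\geq\eps(1/3-3\eps)-2\cdot9\eps\cdot5\eps
    =\eps/3-93\eps^2\geq\eps/4,
    $$
and therefore $\|G'(u)\|\geq\eps/2$.

\medskip
\noindent{\bf Fourth step: proof of (c).} Put
$V_s=\{v\in V:q(v)\geq s\}$ and $Y_s=\{G\geq\eps s\}$. Since
$G=\eps q$ on $V$, and by \eqref{value}, we have continuous maps
    $$
    V_0\hookrightarrow Y_0\overset{\pi}{\longrightarrow}
    V_{-2\eps}\hookrightarrow Y_{-2\eps}.
    $$
The space $V_s$ is $\{\varphi\geq s\}\times S$. The composite of the
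first two maps is the inclusion $V_0\subset V_{-2\eps}$, which is a
homotopy equivalence by Proposition \ref{gaussian}(a) and Lemma
\ref{tools}(i). For $u\in Y_0$, the concavity of $\psi$ shows that
the segment from $u$ to $\pi(u)$ lies in $Y_{-2\eps}$. So the
composite of the last two maps is homotopic to the inclusion
$Y_0\subset Y_{-2\eps}$, which is a homotopy equivalence by (b) and
Lemma \ref{tools}(i). By Lemma \ref{tools}(iii),
    $$
    \{G\geq0\}=Y_0\simeq V_0\simeq\{\varphi\geq0\}.
    $$
This completes the proof of Proposition \ref{quartic}. \qed

\medskip
\begin{center}
{\bf Proof of Theorem \ref{diameter}}
\end{center}

Let $M$ be connected. We shall take a domain with the homotopy type
of $M$, run through it a contractible tube that passes at bounded
distance from every point, and join a ball to the domain along the
whole tube. The ball supplies the shortcuts and does not affect the
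homotopy type. All constants in this proof are absolute, and
``bounded derivatives'' means that there is such a bound for each
order $k\geq1$.

\medskip
\noindent{\bf First step: the domain.} Take $G$ from Propositions
\ref{gaussian} and \ref{quartic}, and put $g=16G/\eps$. Then
$g\leq32$, and $\|g'\|\geq8$ on $\{|g|\leq4\}$. By Lemma
\ref{tools}(i), $\{g\geq s\}\simeq M$ for $0\leq s\leq4$. On
$X_1=E\oplus L^2(\R)$ define
    $$
    g_1(u,p)=g(u)-\|p\|^2 .
    $$
This function has bounded derivatives on each fixed ball. We have
$\|x\|^2\leq34$ on $\{g_1\geq0\}$. On $\{0\leq g_1\leq3\}$ either
$\|p\|\geq1$ or $0\leq g(u)\leq4$, so $\|g_1'\|\geq2$ there.
Shrinking $p$ to $0$ shows that $\{g_1\geq1\}\simeq M$.

\medskip
\noindent{\bf Second step: the tube.} The open set
$\Omega=\{g>7/2\}$ is connected, since each of its points can be
joined within it to the path connected set $\{g\geq4\}$. A polygonal
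path through a dense sequence gives a $1$-Lipschitz map
$c_0:\R\longrightarrow\Omega$ with dense image. Convolve $c_0$ with a
fixed smooth probability density of sufficiently small support. We
get a smooth curve $c$ with bounded derivatives such that
$g\geq13/4$ on every segment $[c_0(s),c(s)]$.

Fix a smooth function $\theta$, supported in $[0,1]$, of norm $1$ in
$L^2(\R)$. Put $\theta_s=\theta(\cdot-s)$ and
    $$
    \Gamma(s)=(c(s),\theta_s)\in X_1 .
    $$
Then $g_1\geq9/4$ on $\Gamma$, and $\Gamma$ has bounded derivatives.
Because of the second coordinate, there is $\kappa>0$ with
    $$
    \|\Gamma(s)-\Gamma(s')\|\geq\kappa\min\{1,|s-s'|\},\qquad
    \|\Gamma'(s)\|\geq\kappa .
    $$

Let $0<\rho<\min\{1,\kappa/2\}$ and suppose that
$\|x-\Gamma(s_0)\|<\rho$. Every $s$ with $\|x-\Gamma(s)\|<\rho$
satisfies $|s-s_0|\leq2\rho/\kappa$. On this interval the second
derivative of $s\mapsto\|x-\Gamma(s)\|^2$ is at least
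$2\kappa^2-O(\rho)$. Fix $\rho$ so small that this is at least
$\kappa^2$, and that $g_1\geq2$ on the $\rho$-neighborhood of
$\Gamma$. Then the equation
$\langle x-\Gamma(s),\Gamma'(s)\rangle=0$ has exactly one solution
$s=\sigma(x)$ in the interval, and $\Gamma(\sigma(x))$ is the point
of $\Gamma$ nearest to $x$. By the implicit function theorem,
$\sigma$ is smooth with bounded derivatives. So the
$\rho$-neighborhood is the normal disc bundle of $\Gamma$, and on it
the function $\Delta(x)=\dist(x,\Gamma)^2$ is smooth, has bounded
derivatives, and satisfies $\|\Delta'\|=2\sqrt\Delta$. The closed
tubes of radius less than $\rho$ deformation retract onto $\Gamma$
and are therefore contractible.

\medskip
\noindent{\bf Third step: joining the ball.} Fix a nondecreasing
smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on
$[2,\infty)$, and $\chi(s)=s/2$ on $[1/2,3/2]$. Define on $X_1$
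    $$
    \Theta(x)=\chi(38-\|x\|^2)+\chi(g_1(x))
    +\chi\bigl(2-4\Delta(x)/\rho^2\bigr).
    $$
This is a smooth function with bounded derivatives. Wherever the
second or third summand is nonzero, the preceding ones equal $1$.
Consequently $\{\Theta\geq1/2\}$ is a ball,
$\{\Theta\geq3/2\}=\{g_1\geq1\}$, and $\{\Theta\geq5/2\}$ is the
closed tube $T$ of radius $\rho/2$. For the same reason,
$\|\Theta'\|\geq1$ wherever $\Theta$ is within $1/4$ of one of the
numbers $1/2$, $3/2$, $5/2$. Note also that $\Theta=3$ on $\Gamma$.

Fix a smooth function $\lambda$ on $\R$ that tends to $+\infty$ at
both ends and whose only critical points are $-1,0,1$, with
    $$
    \lambda(-1)=3/2,\qquad\lambda(0)=5/2,\qquad\lambda(1)=1/2 .
    $$
Put $F(x,t)=\Theta(x)-\lambda(t)$ and $N=\{F\geq0\}$. The set $N$ is
bounded. Suppose that $0\leq F(x,t)\leq1/8$. If $\lambda(t)$ is
within $1/8$ of a critical value of $\lambda$, then
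$\|\Theta'(x)\|\geq1$. Otherwise $t$ lies in a fixed compact set on
which $\lambda'\neq0$. Hence there is $\kappa_1>0$ with
\begin{equation}\label{Fregular}
    \|F'\|\geq\kappa_1\quad\text{on }\{0\leq F\leq1/8\}.
\end{equation}

Let $N_-$ and $N_+$ be the parts of $N$ where $t\leq0$ and $t\geq0$.
Moving $t$ toward $-1$ in $N_-$, or toward $1$ in $N_+$, does not
decrease $F$. So $N_-\simeq\{g_1\geq1\}\simeq M$, while $N_+$ is
contractible. Their intersection $T\times\{0\}$ is contractible. It
also has a collar in $N_+$, since for small $t$ the slices of $N$ are
tubes around $\Gamma$ whose radii vary continuously. Therefore
$T\times\{0\}$ is a strong deformation retract of $N_+$, and
$N\simeq N_-\simeq M$.

Now consider
    $$
    Z=\{(x,t,z)\in X_1\oplus\R\oplus X:F(x,t)=\|z\|^2\}.
    $$
At each point of $Z$ either \eqref{Fregular} applies or
$\|z\|^2\geq1/8$. So $Z$ satisfies the hypotheses of Lemma
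\ref{geometry} with absolute constants. By Lemma \ref{tools}(ii) and
(H2), $Z$ is diffeomorphic to $M$.

\medskip
\noindent{\bf Fourth step: the diameter.} Put $N'=\{F\geq1/8\}$ and
fix a unit vector $w_0\in X$. Every point of $Z$ has the form
$(x,t,F(x,t)^{1/2}w)$ with $\|w\|=1$. Keeping $w$ fixed, move $(x,t)$
into $N'$ by Lemma \ref{tools}(i), and then rotate $w$ to $w_0$. This
gives a path of bounded length in $Z$, because $F^{1/2}$ is monotone
along its first part. Moreover $F^{1/2}$ has bounded gradient on
$N'$, so paths in $N'$ lift to $Z$, with $w=w_0$, at the cost of a
bounded factor in length. It is thus enough to bound the intrinsic
diameter of $N'$.

The slice of $N'$ at $t=1$ is a ball of radius less than $7$. We show
that every point of $N'$ can be joined to this ball by a path of
bounded length in $N'$. Move $t$ to $1$ or to $-1$ in the direction
in which $\lambda$ decreases. In the first case we are done. In the
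second we reach a point $(u,p)$ of the slice at $t=-1$, which is
$\{g_1\geq5/4\}$. Within this slice, shrink $p$ to $0$, and move $u$
into $\{g\geq4\}$ by Lemma \ref{tools}(i). We are now in the open set
$\Omega$, so a short segment in $\Omega$ leads to some $c_0(s)$. Go
straight to $c(s)$, and then move $p$ straight from $0$ to
$\theta_s$. Each of these moves has bounded length, and they end at
$\Gamma(s)$. Finally $F\geq1/2$ on $\{\Gamma(s)\}\times[-1,1]$, and
this segment leads to the ball.

So $Z$ has absolutely bounded diameter. Multiplying its metric by a
large absolute constant, we obtain all the bounds of Theorem
\ref{diameter}. \qed

\end{document}
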